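\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Si}{\Sigma}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ $\Diamond$\medskip}

\begin{document}
\title{On the complexity of Heegaard Floer homology in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $Y$ be a closed three manifold presented by a Heegaard splitting of genus $g$. The gluing map is given as a word in a fixed finite set of Dehn twists, written out without exponents. We write $\rk Y$ for the dimension of $\HF(Y)$ over $\F_2$. For fixed $g$, can $\rk Y$ be computed in time polynomial in the length of the word? It can for $g\le 1$, where it equals $|H_1(Y)|$ unless $Y=S^1\times S^2$. We show that the problem is $\#P$-hard for every $g\ge 2$.

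\medskip
\noindent Our manifolds will be branched double covers, $\Si(L)$, of links $L\subset S^3$. Fix an even number $n\ge4$ and a vector $\ell=(\ell_1,\dots,\ell_n)$ of non-zero integers. For $N=(N_1,\dots,N_n)$ let $L(\ell,N)$ be the closure of the $4$-braid
$$
\sigma_2^{\ell_1}\sigma_1^{-N_1}\;\sigma_2^{\ell_2}\sigma_3^{-N_2}\;\sigma_2^{\ell_3}\sigma_1^{-N_3}\cdots\sigma_2^{\ell_n}\sigma_3^{-N_n}.
$$
We allow $N_i=\infty$, which means that the corresponding twist region is replaced by a cap followed by a cup. When $N_n=\infty$ and the other $N_i$ are finite, the link is in $3$-bridge position. When every $N_i$ is $\infty$ it is the pretzel link $P(\ell)$. The following statement lets us pass between these cases.

\begin{prop}\label{prop:poly}
Suppose that $|\sum 1/\ell_i|\ge\frac12$, and let $N_0=200n^3$. For integers $N_i\ge N_0$, the number $\rk\Si(L(\ell,N))$ is a polynomial of degree one in each $N_i$. The coefficient of $N_1\cdots N_n$ is $\rk\Si(P(\ell))$. The same holds in the variables $N_1,\dots,N_{n-1}$ when $N_n=\infty$.
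\end{prop}

\noindent What matters here is that $N_0$ is polynomial in $n$, although the first homology groups involved are exponentially large.

\medskip
\noindent S. Sarkar and J. Wang gave the first algorithm for $\HF$ in \cite{SW}. In \cite{LOT}, R. Lipshitz, P. Ozsv\'ath and D. Thurston gave one which reads the gluing word a letter at a time and tensors with a fixed bimodule for each letter. The same procedure computes a finite dimensional TQFT in polynomial time at fixed genus, just as the Jones polynomial is computed in polynomial time at fixed braid index, \cite{MS}. For $\HF$ the intermediate modules grow exponentially. This alone does not make the dimension hard to find, as lens spaces show. J. Przytycki and M. Silvero raised the corresponding question for the Khovanov homology of closed braids on a fixed number of strands, and conjectured that polynomial time suffices, \cite{PS}. T. Kelom\"aki and D. Sch\"utz proved this for $3$-braids, \cite{KS}. For rational homology spheres which double cover closed $3$-braids, J. Baldwin gave closed formulas for the Heegaard Floer homology, \cite{Bal}.

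\medskip
\noindent Sections 2 through 4 prove Proposition \ref{prop:poly}. Each twist region determines a knot in the branched double cover. We bound the width of its knot Floer filtration by the currents in an electrical network. Section 5 expresses $\rk\Si(P(\ell))$ as a count of arithmetic progressions, and the appendix shows that this count is hard. Together they give the main theorem. Hardness always refers to polynomial time Turing reductions.

\begin{theorem}\label{thm:main}
Computing $\rk\Si(K)$ is $\#P$-hard in each of the following settings.
\begin{enumerate}
\item $K$ is a knot given as the plat closure of a word in $B_6$.
\item $K$ is a knot given as the closure of a word in $B_4$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:genus}
For each fixed $g\ge2$, computing $\rk Y$ from a genus $g$ gluing word is $\#P$-hard, even when $Y$ is a $\Z/2\Z$-homology sphere. The same is true when $Y$ is given by the monodromy word of an open book whose page is a torus with two boundary components.
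\end{cor}

\noindent Since $2$-bridge knots are covered by lens spaces, and in view of \cite{Bal}, the numbers of bridges and strands in Theorem \ref{thm:main} are the smallest possible, as is the genus in Corollary \ref{cor:genus}.

\medskip
\noindent Several ingredients are borrowed. Polynomial interpolation in the length of a twist region is a device of F. Jaeger, D. Vertigan and D. Welsh, \cite{JVW}. That a long twist region can stand in for a cap and a cup is familiar from Khovanov homology, \cite{Roz}. The formula in section 5 is a repackaging of the calculations for Seifert fibered spaces in \cite{Plum}, \cite{Nem} and \cite{Rat}. The encoding of a graph by residue classes in the appendix follows hardness proofs for periodic scheduling, such as \cite{BBNS}.

\section{The surgery formula of \cite{Rat}}

\noindent All Floer groups have coefficients in $\F_2$. Recall that $\rk Y$ does not depend on the orientation of $Y$.

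\medskip
\noindent Let $K$ be an oriented knot in a rational homology sphere $Y$, with exterior $X$ and meridian $\mu$. Let $\varphi:H_1(X)\to\Q$ be the homomorphism with $\varphi(\mu)=1$. The set $S$ of relative $Spin^c$ structures is an affine space over $H_1(X)$, and the $\mu$-orbits in $S$ correspond to the $Spin^c$ structures on $Y$. Choose an affine function $A:S\to\Q$ with linear part $\varphi$. Let $[a_-,a_+]$ be the smallest interval containing $A(\xi)$ whenever $\HFK(Y,K,\xi)\ne0$.

\medskip
\noindent For $\xi\in S$ the knot Floer complex $C_\xi$ has generators $[{\bf x},i,j]$ with $\xi=\mathfrak{s}({\bf x})+(i-j)\mu$. We use the reduced model, in which ${\bf x}$ runs over a basis of $\HFK$. Put
$$
\hA_\xi=C_\xi\{\max(i,j)=0\},\qquad \hB_\xi=C_\xi\{i=0\}.
$$
The homology of $\hB_\xi$ is $\HF(Y)$ in the $Spin^c$ structure determined by $\xi$. Let $v_\xi:\hA_\xi\to\hB_\xi$ be the projection. Given a framing $\lambda$, let $h_\xi:\hA_\xi\to\hB_{\xi+\lambda}$ be the projection to $C_\xi\{j=0\}$ followed by the standard homotopy equivalence.

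\begin{theorem}[{\cite[Theorem 6.1]{Rat}}]\label{thm:cone}
If $\varphi(\lambda)\ne0$, then $\HF(Y_\lambda(K))$ is the homology of the mapping cone of
$$
D=\sum_\xi(v_\xi+h_\xi):\ \bigoplus_{\xi\in S}\hA_\xi\longrightarrow\bigoplus_{\xi\in S}\hB_\xi .
$$
\end{theorem}

\noindent This is the hat version, obtained from the version for $HF^+$ by passing to the kernel of $U$; see also \cite{Ras}. From the definitions, $v_\xi$ is a quasi-isomorphism if $A(\xi)\ge a_+$ and is zero if $A(\xi)<a_-$. Likewise, $h_\xi$ is a quasi-isomorphism if $A(\xi)\le a_-$ and is zero if $A(\xi)>a_+$.

\medskip
\noindent We also need the relation between knot Floer homology and the rational genus, \cite{Ni}, \cite[Theorem 2.2]{NW}. If $F$ is a rational Seifert surface of minimal rational genus, then $a_+-a_-=1-\chi(F)/|\partial F\cdot\mu|$. In terms of the Thurston norm on $H^1(X;\Q)$ this gives
\begin{equation}\label{eq:width}
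a_+-a_-\ \le\ \|\varphi\|+1.
\end{equation}

\begin{lemma}\label{lem:step}
If $\varphi(\lambda)\ge\|\varphi\|+1$, then
$$
\rk Y_{\lambda+\mu}(K)=\rk Y_\lambda(K)+\rk Y.
$$
\end{lemma}

\pf Let $u=\varphi(\lambda)$. Then $u>0$, and $u\ge a_+-a_-$ by (\ref{eq:width}). Each $\lambda$-orbit in $S$ has exactly one element $\xi_0$ with $a_-\le A(\xi_0)<a_-+u$. Write $\xi_t=\xi_0+t\lambda$. For $t\le-1$, $h_{\xi_t}$ is a quasi-isomorphism and $v_{\xi_t}=0$. For $t\ge1$, $v_{\xi_t}$ is a quasi-isomorphism, and $h_{\xi_t}=0$ once $t\ge2$. So $D_*$ maps $\bigoplus_{t\ne0}H_*(\hA_{\xi_t})$ isomorphically onto $\bigoplus_tH_*(\hB_{\xi_t})$. It follows that
$$
\rk Y_\lambda(K)=\sum_{a_-\le A(\xi)<a_-+u}\dim H_*(\hA_\xi).
$$
The same formula holds for $\lambda+\mu$ with $u+1$ in place of $u$. The new terms have $a_-+u\le A(\xi)<a_-+u+1$, and there is exactly one of them in each $\mu$-orbit. Since $a_-+u\ge a_+$, each has $H_*(\hA_\xi)\cong H_*(\hB_\xi)$. Their dimensions therefore add up to $\rk Y$.\epf

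\section{Networks and surfaces in the branched double cover}

\noindent In the diagram of $L(\ell,N)$, shade the regions between strands $1$ and $2$ and those between strands $3$ and $4$. Let $v_i$ be the shaded region just before the twist region $\sigma_1^{-N_i}$ or $\sigma_3^{-N_i}$, with indices taken modulo $n$. The $|\ell_i|$ crossings of $\sigma_2^{\ell_i}$ are parallel edges of the Tait graph joining $v_i$ to $v_{i+1}$. The $N_i$ crossings of the next twist region form a path from $v_i$ to $v_{i+2}$, which is absent if $N_i=\infty$. The edges coming from $\sigma_2$, $\sigma_1^{-1}$ and $\sigma_3^{-1}$ all have the same sign.

\medskip
\noindent We record this in a plane graph $\Gamma$ with vertices $v_1,\dots,v_n$ and $2n$ oriented edges, each carrying a {\it resistance} $r_e$:
\begin{enumerate}
\item a {\it cycle edge} from $v_i$ to $v_{i+1}$, of resistance $1/\ell_i$, and
\item a {\it chord} $c_i$ from $v_i$ to $v_{i+2}$, of resistance $N_i$.
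\end{enumerate}
A chord of infinite resistance is still counted as an edge of $\Gamma$. If all chords have infinite resistance the Tait graph is a cycle of multiple edges, which is the Tait graph of $P(\ell)$.

\medskip
\noindent Thicken each vertex to a disc in the projection sphere and let $O$ be the unlink bounding these discs. The cover $\Si(O)$ consists of two sheets, each a copy of $S^3$ cut along the discs. The disc at $v$ lifts to a sphere, which we orient as part of the boundary of the first sheet. An edge $e$, regarded as an arc with ends on $O$, lifts to a knot $C_e$. Let $X_0$ be the exterior of $\bigcup C_e$. It contains two kinds of planar surfaces.
\begin{enumerate}
\item For each vertex $v$, the sphere over $v$ gives a surface $S_v$. It has one boundary component for each edge $e$ at $v$, and this is a meridian $\mu_e$ of $C_e$.
\item For each face $f$, the two lifts of $f$ join along $O$ to give a surface $S_f$, oriented as the first lift minus the second. It has one boundary component for each edge $e$ of $f$, and this is a longitude $\lambda_e$ of $C_e$. The two faces at $e$ give the same longitude.
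\end{enumerate}
Suppose $e$ runs from $v$ to $w$, with the face $f$ on its left and $f'$ on its right. Then $C_e$ enters the first sheet over $v$ and leaves it over $w$. So, for rational numbers $x_v$ and $y_f$, the class
$$
c=\sum_vx_v[S_v]+\sum_fy_f[S_f]\in H_2(X_0,\partial X_0;\Q)
$$
has boundary
\begin{equation}\label{eq:bdy}
(x_v-x_w)\,\mu_e+(y_f-y_{f'})\,\lambda_e
\end{equation}
on the torus around $C_e$.

\medskip
\noindent The link $L(\ell,N)$ is obtained from $O$ by inserting a twist region along each edge. By the Montesinos trick, \cite{Mon}, $\Si(L(\ell,N))$ is the Dehn filling of $X_0$ along the slopes $\lambda_e+r_e\mu_e$, where $r_e=\infty$ gives the slope $\mu_e$. The local picture is the same at every edge. We can therefore choose the common sign of the $\mu_e$, the common sign of the $S_v$, and the orientation of the cover so that these formulas hold at all edges and each $(\mu_e,\lambda_e)$ is a standard meridian--longitude pair.

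\medskip
\noindent We call $x$ the {\it potential} and $I_e=y_f-y_{f'}$ the {\it current}. The net current into each vertex is zero. Conversely, since $\Gamma$ is a plane graph, every $I$ obeying this node law comes from some $y$ with $|y_f|\le\sum_e|I_e|$. The class (\ref{eq:bdy}) is a multiple of the filling slope exactly when Ohm's law holds at $e$:
$$
I_e=(x_v-x_w)/r_e.
$$

\begin{lemma}\label{lem:net}
Suppose that $|\sum1/\ell_i|\ge\frac12$. Fix $j$, and suppose $N_0\le N_i\le\infty$ for all $i\ne j$. For each $t\in\Q$ there is a unique pair $(x,I)$ with $x_{v_1}=0$ and $I_{c_j}=t$ which obeys the node law at every vertex and Ohm's law at every edge other than $c_j$. For $t=1$ it satisfies
$$
|x_v|\le12n^2,\qquad\sum_e|I_e|\le13n^2.
$$
\end{lemma}

\pf Consider any such pair. Let $I_i$ be the current in the $i^{th}$ cycle edge, let $J_i$ be the net current which the chords bring into $v_i$, and put $J=\sum|J_i|$. The node law says $I_i-I_{i-1}=J_i$, so $|I_i-I_1|\le J$. The drops in potential around the cycle add up to zero, that is, $\sum I_i/\ell_i=0$. Hence
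$$
\tfrac12|I_1|\le\Big|\sum_i\frac{I_1}{\ell_i}\Big|=\Big|\sum_i\frac{I_1-I_i}{\ell_i}\Big|\le nJ.
$$
This gives $|I_i|\le3nJ$, and then $|x_v|\le3n^2J$. Each chord other than $c_j$ thus carries a current of absolute value at most $6n^2J/N_0$. A chord has two ends, so
$$
J\le2|t|+12n^3J/N_0\le2|t|+J/2,
$$
and $J\le4|t|$.

In particular, $t=0$ forces $x=0$. After Ohm's law is used to eliminate the currents, the node law is a system of $n-1$ linear equations in the $n-1$ unknown potentials. We have just shown that it is non-singular, which proves existence and uniqueness. For $t=1$ we get $|x_v|\le12n^2$ and $|I_i|\le12n$, and every chord carries a current of absolute value at most $1$.\epf

\begin{lemma}\label{lem:norm}
Under the same hypotheses, set $N_j=\infty$ and let $Y=\Si(L(\ell,N))$. Then $Y$ is a rational homology sphere. For the knot $C_{c_j}\subset Y$ we have
$$
|\varphi(\lambda_{c_j})|\le24n^2,\qquad\|\varphi\|\le104n^3.
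$$
\end{lemma}

\pf The group $H_1(Y)$ is presented by the Goeritz matrix, which is the reduced signed Laplacian of the Tait graph. A vector in its rational kernel is a harmonic function vanishing at $v_1$. Such a function is linear along each path replacing a chord, so it gives a solution in Lemma \ref{lem:net} with $t=0$. It is therefore zero, and $Y$ is a rational homology sphere.

Now take the solution with $t=1$. Choose $y$ with $|y_f|\le13n^2$ and form the class $c$. The degrees of the vertices of $\Gamma$ add up to $4n$, as do the degrees of the faces. The surfaces $S_v$ and $S_f$ are planar, so their Thurston norms add up to at most $8n$. Hence $c$ has norm at most $8n\cdot13n^2=104n^3$ in $X_0$.

On each torus other than the one at $c_j$, the boundary of $c$ is a multiple of the filling slope. We can thus cap off a norm minimizing surface for a multiple of $c$ by meridian discs of the filling tori. This gives a class of no greater norm in the exterior of $C_{c_j}$ in $Y$. By (\ref{eq:bdy}) its boundary is
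$$
\lambda_{c_j}+(x_{v_j}-x_{v_{j+2}})\,\mu_{c_j}.
$$
It is therefore dual to $\pm\varphi$, and $\varphi(\lambda_{c_j})=x_{v_{j+2}}-x_{v_j}$. Both bounds follow.\epf

\section{Long twist regions}

\noindent{\bf Proof of Proposition \ref{prop:poly}:} Write $R(N)=\rk\Si(L(\ell,N))$ for vectors with $N_0\le N_i\le\infty$. Fix $j$ and all coordinates other than $N_j$, and let $Y$ be as in Lemma \ref{lem:norm}. For finite $N_j$, the manifold $\Si(L(\ell,N))$ is surgery on $C_{c_j}\subset Y$ with framing $\lambda=\lambda_{c_j}+N_j\mu_{c_j}$. We have
$$
\varphi(\lambda)\ge200n^3-24n^2\ge104n^3+1\ge\|\varphi\|+1.
$$
Lemma \ref{lem:step} applies for every $N_j\ge N_0$, and gives
$$
R(\dots,N_j,\dots)=R(\dots,N_0,\dots)+(N_j-N_0)\,R(\dots,\infty,\dots).
$$
For $T\subset\{1,\dots,n\}$, let $R_T$ be the value of $R$ when $N_i=\infty$ for $i\in T$ and $N_i=N_0$ otherwise. Using the last identity in each finite coordinate in turn, we find
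$$
R(N)=\sum_TR_T\prod_{i\in T}(N_i-N_0)
$$
when all $N_i$ are finite. When $N_n=\infty$ we find the same expression, with $T\subset\{1,\dots,n-1\}$ and $R_{T\cup\{n\}}$ in place of $R_T$. In both cases the top coefficient is $R(\infty,\dots,\infty)=\rk\Si(P(\ell))$.\epf

\noindent The next lemma allows us to work with knots only.

\begin{lemma}\label{lem:knot}
If $P(\ell)$ is a knot, one can find in polynomial time $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$ with the following property. For every $j$, the link $L(\ell,(N_1,\dots,N_j,\infty,\dots,\infty))$ is a knot whenever $N_i\equiv\epsilon_i$ modulo $2$ for all $i\le j$.
\end{lemma}

\pf The number of components depends only on the parities of the finite $N_i$. Suppose $\epsilon_1,\dots,\epsilon_{j-1}$ have been chosen, so that we have a knot when $N_j=\infty$. Outside the $j^{th}$ twist region this knot consists of two arcs, which pair up four end points. Exactly two of the three pairings inside the region produce a knot. The three pairings are realized by $N_j=\infty$, $N_j$ even and $N_j$ odd. So one of the two parities produces a knot, and we find it by tracing the diagram.\epf

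\section{Results for pretzel links}

\noindent Let $q=(q_1,\dots,q_m)$ be integers with $q_i\ge2$ and $\sum1/q_i<1$. A {\it placement} is an element $a\in\prod_i\Z/q_i\Z$. We say that $i$ {\it covers} the integer $t$ if $t\equiv a_i$ modulo $q_i$. For $j\ge0$, let $W_{j,h}(q)$ be the number of placements such that
\begin{enumerate}
\item $0$ and $j+1$ are not covered,
\item none of $1,\dots,j$ is covered more than once, and
\item exactly $h$ of $1,\dots,j$ are not covered.
\end{enumerate}
Put $w(q)=\sum_{j\ge0}W_{j,0}(q)$. A placement contributes to at most one term of this sum.

\begin{prop}\label{prop:pretzel}
With this notation,
$$
\rk\Si(P(-1,q_1,\dots,q_m))=2\,w(q)-q_1\cdots q_m\Big(1-\sum_i\frac1{q_i}\Big).
$$
\end{prop}

\pf Up to orientation, the cover is surgery on a $0$-framed unknot together with meridians framed $-1,q_1,\dots,q_m$. Blow down the $(-1)$-framed meridian, and let $K$ be the central unknot, regarded as a knot in the connected sum of lens spaces given by the remaining meridians. The cover is surgery on $K$ with a framing $\lambda$. From the linking matrix, $H_1(X)$ is generated by $\mu$ and classes $\gamma_i$, with
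$$
q_i\gamma_i=\mu,\qquad\lambda=\mu-\sum_i\gamma_i.
$$
Thus $\varphi(\lambda)=1-\sum1/q_i>0$, and there are $q_1\cdots q_m\,\varphi(\lambda)$ orbits of $\lambda$ in $S$.

The knot $K$ is a connected sum of cores of Heegaard solid tori. The $i^{th}$ summand has a genus one diagram with $q_i$ generators, lying in consecutive relative $Spin^c$ structures. By the K\"unneth formula, \cite[Theorem 5.1]{Rat}, there is a $\xi_*\in S$ such that $\HFK$ has one generator in each structure $\xi_*+\sum a_i\gamma_i$ with $0\le a_i<q_i$, and no others. This is one generator in each $\mu$-orbit, so every $\hA_\xi$ and every $\hB_\xi$ is one dimensional. For integers $a_i$ and $k$, define
$$
b\Big(\xi_*+k\mu+\sum_ia_i\gamma_i\Big)=k+\sum_i\Big\lfloor\frac{a_i}{q_i}\Big\rfloor .
$$
Then $\xi-b(\xi)\mu$ is the structure containing the generator. Hence $v_\xi\ne0$ exactly when $b(\xi)\ge0$, and $h_\xi\ne0$ exactly when $b(\xi)\le0$.

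Fix $\xi$, let $a$ be the placement given by its coefficients $a_i$, and put $b_t=b(\xi+t\lambda)$. Then
\begin{equation}\label{eq:incr}
b_{t+1}-b_t=1-\#\{i: i\ \mathrm{covers}\ t\},
\end{equation}
and $b_t\to\pm\infty$ as $t\to\pm\infty$. The part of the mapping cone over the $\lambda$-orbit of $\xi$ has a basis $\alpha_t,\beta_t$ for $t\in\Z$. In it $\partial\alpha_t$ is $\beta_t$, $\beta_t+\beta_{t+1}$ or $\beta_{t+1}$ according as $b_t$ is positive, zero or negative.

This complex has one direct summand for each pair $s<t$ of consecutive indices at which $b$ is non-zero. The summand is the zigzag on
$$
\beta_{s+1},\ \alpha_{s+1},\ \dots,\ \alpha_{t-1},\ \beta_t,
$$
extended by $\alpha_s$ if $b_s<0$ and by $\alpha_t$ if $b_t>0$. A zigzag has one dimensional homology if it has an odd number of terms, and is acyclic otherwise. So the summand contributes $1$ when $b_s$ and $b_t$ have opposite signs, and $0$ otherwise. Call the pair a {\it rise} if $b_s<0<b_t$. The sequence starts negative and ends positive, so the orbit contributes twice its number of rises, minus one.

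It remains to count the rises in all the orbits. By (\ref{eq:incr}), $b$ increases by at most $1$ at each step. A rise starting at $\xi$ therefore has the form
$$
b_0=-1,\qquad b_1=\dots=b_{j+1}=0,\qquad b_{j+2}=1
$$
for some $j\ge0$. The elements $\xi$ with $b(\xi)=-1$ correspond bijectively to placements. By (\ref{eq:incr}), such an element starts a rise of this form exactly when its placement is counted by $W_{j,0}(q)$. There are thus $w(q)$ rises, and Theorem \ref{thm:cone} gives the formula.\epf

\section{Hardness in genus two}

\noindent Call $q=(q_1,\dots,q_m)$ {\it admissible} if $m\ge3$ is odd, every $q_i$ is at least $2$, exactly one $q_i$ is even, and $\sum1/q_i\le\frac12$. The appendix proves

\begin{lemma}\label{lem:hard}
Computing $w(q)$ is $\#P$-hard for admissible $q$ written in unary.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:main}:} Let $q$ be admissible, and put $\ell=(-1,q_1,\dots,q_m)$ and $n=m+1$. Then $n$ is even and $|\sum1/\ell_i|\ge\frac12$. Since exactly one entry of $\ell$ is even, $P(\ell)$ is a knot. Choose $\epsilon_i$ as in Lemma \ref{lem:knot}. For $s=0,1,\dots,n$ set $N_i(s)=N_0+2s+\epsilon_i$, and define
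\begin{align*}
K_s&=L\big(\ell,(N_1(s),\dots,N_{n-1}(s),\infty)\big),\\
K_s'&=L\big(\ell,(N_1(s),\dots,N_n(s))\big).
\end{align*}
These are knots, and their diagrams have $\sum q_i+O(n^4)$ crossings.

Each $K_s'$ is a closed $4$-braid. To present $K_s$ as a plat, draw the two arcs which close up strands $1$ and $2$ to the left of the braid. We obtain a braid on six strands. It is closed at the top by caps joining the positions $(1,4)$, $(2,3)$, $(5,6)$, and at the bottom by the corresponding cups. Multiplying by a fixed braid at each end converts this into a standard plat.

By Proposition \ref{prop:poly}, $\rk\Si(K_s)$ is a polynomial in $s$ with leading term $\rk\Si(P(\ell))\,(2s)^{n-1}$. Likewise, $\rk\Si(K_s')$ has leading term $\rk\Si(P(\ell))\,(2s)^n$. These ranks have polynomially many digits, since they are bounded by the ranks of the Khovanov complexes of the diagrams, \cite{Doub}. From either list of $n+1$ values, interpolation recovers $\rk\Si(P(\ell))$ in polynomial time. Proposition \ref{prop:pretzel} then gives $w(q)$, and the theorem follows from Lemma \ref{lem:hard}.\epf

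\noindent{\bf Proof of Corollary \ref{cor:genus}:} The bridge sphere of a plat on $2g+2$ strands lifts to a genus $g$ Heegaard surface in the branched double cover. The braid generators lift to Dehn twists along a chain of curves, so the braid word lifts, letter by letter, to a gluing word. Passing to another fixed generating set changes the length by a bounded factor. The double cover of a knot is a $\Z/2\Z$-homology sphere, so part (1) of the theorem proves the case $g=2$. For larger $g$, stabilize the plat by appending $\sigma_6\sigma_8\cdots\sigma_{2g}$, which does not change the knot.

The axis of a closed $4$-braid lifts to the binding of an open book. Its page is a torus with two boundary components and its monodromy is the lifted braid word. The last statement thus follows from part (2).\epf

\noindent{\bf Note \#1:} The Euler characteristic of $\HF(Y)$ is $|H_1(Y)|$, which can be computed in polynomial time. So it is just as hard to compute the dimension of the odd part of $\HF(Y)$, which measures how far $Y$ is from being an $L$-space.

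\medskip
\noindent{\bf Note \#2:} Theorem \ref{thm:main} concerns the last page of the spectral sequence of \cite{Doub}. The argument does not decide whether its $E^2$ page, the reduced Khovanov homology, is hard to compute for closed $4$-braids. Nor do we identify a complexity class for which the genus two problem is complete.

\section{Examples}

\noindent{\bf Example 1:} Let $q=(2,3,7)$. By the Chinese remainder theorem the placements are the translates of the one which covers the multiples of $2$, $3$ and $7$. Its uncovered integers are the units modulo $42$. There are two gaps between consecutive units in which every integer is covered exactly once, namely $2,3,4$ and $38,39,40$. So $w(q)=2$, and Proposition \ref{prop:pretzel} gives $2\cdot2-1=3$. This is the known rank for the Brieskorn sphere $\Si(2,3,7)$.

\medskip
\noindent{\bf Example 2:} The triple $q=(6,7,9)$ is admissible. No four consecutive integers can all be covered, and
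\begin{align*}
W_{0,0}&=4\cdot5\cdot7=140, & W_{1,0}&=4\cdot6+3\cdot6+3\cdot4=54,\\
W_{2,0}&=2\,(2+3+5)=20, & W_{3,0}&=3!=6.
\end{align*}
Thus $w(q)=220$. The cover of $P(-1,6,7,9)$ has $|H_1|=219$ and rank $440-219=221$. Now consider the $3$-bridge links $L((-1,6,7,9),(N,N,N,\infty))$. For $N\ge12800$, the rank of the double cover is a cubic polynomial in $N$ with leading coefficient $221$, while the order of its first homology has leading coefficient $219$. These manifolds have genus two splittings, and the odd part of their Floer homology has dimension $N^3+O(N^2)$.

\appendix
\section{Counting disjoint progressions}

\noindent Call a placement {\it disjoint} if no integer is covered twice, and let $Z(q)$ be the number of disjoint placements. We prove Lemma \ref{lem:hard} in two steps.

\begin{lemma}\label{lem:A1}
Let $q=(q_1,\dots,q_m)$ consist of an even number $m\ge2$ of odd integers with $\sum1/q_i\le\frac14$, written in unary. Then $Z(q)$ can be computed in polynomial time from the values of $w$ on admissible tuples.
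\end{lemma}

\pf Let $H=(\max q_i)^2$. Two of the residue classes which meet at all meet in every interval of $H$ integers. A placement counted by $W_{j,H}(q)$ has $j\ge H$, so it is disjoint. Conversely, a disjoint placement which does not cover $0$ is counted by $W_{j,H}(q)$ for exactly one $j$: the one for which $j+1$ is the $(H+1)^{st}$ uncovered positive integer. At most $j/4+m$ of $1,\dots,j$ are covered, so $j\le2(H+m)$. By translation, $i$ covers $0$ in exactly $Z(q)/q_i$ of the disjoint placements. Hence
\begin{equation}\label{eq:Z}
\Big(1-\sum_i\frac1{q_i}\Big)Z(q)=\sum_{j\le2(H+m)}W_{j,H}(q).
\end{equation}

Let $B$ be the least power of $2$ greater than $2(H+m)+2$, and put $q'=(q_1,\dots,q_m,B)$. Suppose $j+2<B$. A class modulo $B$ either misses $\{0,\dots,j+1\}$ or meets it in one point, so
$$
W_{j,h}(q')=(B-j-2)\,W_{j,h}(q)+(h+1)\,W_{j,h+1}(q).
$$
Since $W_{j,j+1}(q)=0$, we can solve for the $W_{j,h}(q)$ by descending induction on $h$. By (\ref{eq:Z}) it is enough to find all the numbers $W_{j,h}(q')$.

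Put $J=q_1B$. As $q_1$ and $B$ are coprime, their classes meet in every interval of $J$ integers. So $W_{j,h}(q')=0$ unless $0\le h\le j<J$, which leaves $d=J(J+1)/2$ unknowns. Let $Q=16d+1$. For $M=0,2,\dots,2d-2$, let $q^M$ be $q'$ followed by $M$ copies of $Q$. Each $q^M$ is admissible and has polynomial size in unary.

For $j<J$, a class modulo $Q$ meets $\{0,\dots,j+1\}$ at most once. Consider a placement counted by $W_{j,0}(q^M)$. Its restriction to $q'$ leaves some number $h$ of the integers $1,\dots,j$ uncovered. These are covered by $h$ different new classes, and the remaining new classes miss $\{0,\dots,j+1\}$. Therefore
$$
w(q^M)=\sum_{0\le h\le j<J}W_{j,h}(q')\;M(M-1)\cdots(M-h+1)\;(Q-j-2)^{M-h}.
$$
These are $d$ linear equations in the $d$ unknowns, and we claim that they are non-singular. Write $M=2s$ and $z_j=(Q-j-2)^2$. The $z_j$ are distinct and non-zero. For any values of the unknowns, the right side has the form $\sum_jp_j(s)z_j^s$ with $\deg p_j\le j$, and $p_j=0$ only if all the unknowns with first index $j$ vanish. Such a function obeys the linear recurrence of order $d$ with characteristic polynomial $\prod_j(z-z_j)^{j+1}$. If it vanishes for $s=0,\dots,d-1$ then it vanishes for all $s$, and so every $p_j$ is zero. This proves the claim. The coefficients have polynomially many digits, so the system can be solved in polynomial time.\epf

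\begin{lemma}\label{lem:A2}
Computing $Z(q)$ is $\#P$-hard for tuples as in Lemma \ref{lem:A1}.
\end{lemma}

\pf Counting the perfect matchings of a $3$-regular bipartite graph is $\#P$-hard, \cite{DL}. Let $G$ be such a graph, with $2k$ vertices and $\mathrm{pm}(G)$ perfect matchings. After adding a disjoint edge if necessary, we may assume that $k$ is odd. We may also assume that $k$ is large. Note that $G$ has at most $3k$ edges and that $\mathrm{pm}(G)\le3^k$.

Assign distinct primes $p_e>k$ to the edges, and for each vertex $v$ put
$$
q_v=k\prod_{e\ni v}p_e .
$$
These are $2k$ odd numbers with $\sum1/q_v\le2/k\le\frac14$. The greatest common divisor of $q_u$ and $q_v$ is $kp_e$ if $u$ and $v$ are joined by an edge $e$, and is $k$ otherwise. By the Chinese remainder theorem, a placement consists of a color in $\Z/k\Z$ for each vertex and a residue $a_{v,e}\in\Z/p_e\Z$ for each edge $e$ at $v$. It is disjoint exactly when any two vertices $u,v$ of the same color are joined by an edge $e$ with $a_{u,e}\ne a_{v,e}$.

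Since $G$ has no triangles, a disjoint placement uses each color at most twice, and hence exactly twice. The color classes thus form a perfect matching $\mathcal{M}$, and
$$
\frac{Z(q)}{k!\,\prod_ep_e^2}=\sum_{\mathcal{M}}\ \prod_{e\in\mathcal{M}}\Big(1-\frac1{p_e}\Big).
$$
Suppose that all the $p_e$ are congruent to the same $c\not\equiv0,1$ modulo a prime $p$. Then the right side reduces to $(1-c^{-1})^k\,\mathrm{pm}(G)$ modulo $p$, so $Z(q)$ determines $\mathrm{pm}(G)$ modulo $p$.

Such a choice exists for every prime $p$ with $k\le p\le k^2$. Indeed, for large $k$ there are at least $k^4/(8\log k)$ primes in $(k,k^4]$, and at most $2k^3+2$ of them are $0$ or $1$ modulo $p$. So one of the fewer than $k^2$ remaining classes contains at least $3k$ of them, and we can find it by a direct search. The resulting $q_v$ are at most $k^{13}$. Finally, for large $k$ there are at least $k$ primes $p$ in $[k,k^2]$, and the product of $k$ of them exceeds $3^k$. The residues modulo these primes determine $\mathrm{pm}(G)$.\epf

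\noindent Lemmas \ref{lem:A1} and \ref{lem:A2} together prove Lemma \ref{lem:hard}.

\begin{thebibliography}{99}

\bibitem{Bal} J. Baldwin, {\it Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. 1 (2008), 963--992.

\bibitem{BBNS} A. Bar-Noy, R. Bhatia, J. Naor and B. Schieber, {\it Minimizing service and operation costs of periodic scheduling}, Math. Oper. Res. 27 (2002), 518--544.

\bibitem{DL} P. Dagum and M. Luby, {\it Approximating the permanent of graphs with large factors}, Theoret. Comput. Sci. 102 (1992), 283--305.

\bibitem{JVW} F. Jaeger, D. Vertigan and D. Welsh, {\it On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 35--53.

\bibitem{KS} T. Kelom\"aki and D. Sch\"utz, {\it On computational complexity of Khovanov homology}, arXiv:2601.02119.

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, {\it Computing $\HF$ by factoring mapping classes}, Geom. Topol. 18 (2014), 2547--2681.

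\bibitem{Mon} J. Montesinos, {\it Surgery on links and double branched covers of $S^3$}, in: Knots, groups, and 3-manifolds, Ann. of Math. Studies 84 (1975), 227--259.

\bibitem{MS} H. Morton and H. Short, {\it Calculating the 2-variable polynomial for knots presented as closed braids}, J. Algorithms 11 (1990), 117--131.

\bibitem{Nem} A. N\'emethi, {\it On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005), 991--1042.

\bibitem{Ni} Y. Ni, {\it Link Floer homology detects the Thurston norm}, Geom. Topol. 13 (2009), 2991--3019.

\bibitem{NW} Y. Ni and Z. Wu, {\it Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014), 360--380.

\bibitem{Plum} P. Ozsv\'ath and Z. Szab\'o, {\it On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003), 185--224.

\bibitem{Doub} P. Ozsv\'ath and Z. Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.

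\bibitem{Rat} P. Ozsv\'ath and Z. Szab\'o, {\it Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem{PS} J. Przytycki and M. Silvero, {\it Khovanov homology, wedges of spheres and complexity}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 118 (2024).

\bibitem{Ras} J. Rasmussen, {\it Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{Roz} L. Rozansky, {\it A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem{SW} S. Sarkar and J. Wang, {\it An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010), 1213--1236.

\end{thebibliography}

\end{document}
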